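\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*),font=\textup,topsep=1mm,itemsep=0mm}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{coroA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cconj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\hH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\zg}{\unlhd}
\DeclareMathOperator{\IBr}{IBr}
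\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{\bf A short proof of the reduction theorem for the\\ Navarro Alperin weight conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Navarro Alperin weight conjecture asks for a bijection between irreducible Brauer characters and classes of weights that commutes with Galois automorphisms and group automorphisms. Feng, Fu and Zhou reduced it to an inductive condition on simple groups. We give a short proof of their theorem from classical block theory. The main ingredient is an elementary proof of a semilinear form of Dade's splitting theorem for endo-permutation modules, which does not use the classification of these modules.
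\end{abstract}

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and $G$ a finite group. Alperin \cite{Alp} conjectured that the set $\IBr(G)$ of irreducible $p$-Brauer characters of $G$ can be counted locally. The local objects are the \textbf{weights} of $G$, that is, the pairs $(Q,\delta)$ formed by a $p$-subgroup $Q$ and an irreducible character $\delta$ of $\N_G(Q)/Q$ of $p$-defect zero. We write $\W(G)$ for the set of weights and $\W(G)/G$ for the set of their conjugacy classes.

\begin{cconj}[Alperin weight conjecture]
The sets $\IBr(G)$ and $\W(G)/G$ have the same cardinality.
\end{cconj}

Navarro and Tiep \cite{NT} reduced this conjecture to a condition on simple groups. Their reduction was revisited by Cabanes \cite{Cab} and strengthened by Mart\'inez, Rizo and Rossi \cite{MRR}. A proof of the blockwise form of the conjecture has recently been announced \cite{OAI}. That statement is numerical, and we do not use it.

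Our subject is a refinement that goes back to Navarro \cite{Nav04}. Let $\mathcal K$ be a finite cyclotomic extension of $\mathbb Q_p$, with residue field $F$, such that $\mathcal K$ and $F$ are large enough for the finite groups in question. The group $\hH=\Gal(\mathcal K/\mathbb Q_p)$ acts on Brauer characters and on weights. Feng, Fu and Zhou \cite{FFZ} state the \textbf{Navarro Alperin weight (NAW) conjecture} as follows.

\begin{cconj}[NAW conjecture]
The sets $\IBr(G)$ and $\W(G)/G$ are isomorphic as $\hH\times\Aut(G)$-sets.
\end{cconj}

They also introduce an inductive NAW condition for simple groups, which we recall in Definition~\ref{def:ind}. The purpose of this paper is to give a simpler proof of their main result. As usual, a group is \emph{involved} in $G$ if it is isomorphic to a quotient of a subgroup of $G$.

\begin{thmA}[Feng--Fu--Zhou]\label{thm:A}
Let $G$ be a finite group. Suppose that all non-abelian simple groups of order divisible by $p$ that are involved in $G$ satisfy the inductive NAW condition. Then $G$ satisfies the NAW conjecture at $p$.
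\end{thmA}

The proofs known to us are those of \cite{FFZ} and, for a stronger statement, \cite{FFZ2}. They need three pieces of machinery. The first is the calculus of $\hH$-triples of Navarro, Sp\"ath and Vallejo \cite{NSV}, with its theorems on direct products, wreath products and change of overgroup. The second replaces a character triple by one with central normal subgroup while controlling automorphisms and vertices. The third, and deepest, is the theory of equivariant bijections above the Dade--Glauberman--Nagao (DGN) correspondence, due to Fu \cite{Fu}. It rests on Dade's splitting theorem \cite{Dade80,Puig86}, \cite[Theorem~7.9.1]{Lin}, which in turn was derived from Dade's classification of the endo-permutation modules of abelian $p$-groups \cite{Dade78}; see the account in \cite{Lad}.

We keep the plan of Navarro and Tiep, which is an induction along a minimal normal subgroup using the DGN correspondence, but we use none of this machinery. There are two changes.

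First, we prove the splitting theorem directly (Theorem~\ref{thm:Dade}). Given an endo-permutation module $V$ of an elementary abelian $p$-group $P$, we let $\theta=\sum_{g\in P}t_g(g-1)$ act on $V$ with polynomial coefficients. The double dual of $\ker\theta/\im\theta^{p-1}$ is a graded module, and its lowest component turns out to be the simple module of the Brauer quotient of $\End(V)$. As no choices are made, every symmetry of $(P,V)$ acts on this component, including the semilinear ones. Semilinear forms of Dade's theorem are due to Turull \cite{Tur08} and Fu \cite{Fu}; we have not found the present proof in the literature. Its tools come from the theory of generic Jordan types \cite{FPS} and of the sheaves attached to the operator $\theta$ \cite{BP}. In particular, Lemma~\ref{lem:generic} is an analogue of the description of endotrivial modules by their Jordan types in \cite{CFP}.

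Second, we run the induction over central extensions by the multiplicative group of a field, embedded in an overgroup that acts semilinearly. Galois automorphisms then need no separate treatment, and no vertices occur. The inductive condition becomes an action on a bimodule, and products of simple groups are handled by a tensor product. The central extensions are Puig's $k^*$-groups, which he applied to weights in \cite{Puig10a,Puig10b}. Related semilinear Clifford theory appears in \cite{Tur08,Fu}, and bimodules were used to study character triples in \cite{MM}.

The hypothesis of Theorem~\ref{thm:A} is empty for $p$-solvable groups. So the following consequence, noted in \cite{FFZ} (see also \cite{Tur14}), is obtained here without the classification of endo-permutation modules.

\begin{coroA}
Every $p$-solvable finite group satisfies the NAW conjecture at $p$.
\end{coroA}

Sections~\ref{sec:prelim} and~\ref{sec:clifford} fix notation and set up Clifford theory. Section~\ref{sec:DGN} proves the splitting theorem and applies it to the DGN correspondence. Section~\ref{sec:weights} deduces a Clifford theorem for weights. The inductive condition is treated in Section~\ref{sec:ind}, and Theorem~\ref{thm:A} is proved in Section~\ref{sec:red}. We do not discuss the verification of the inductive condition for particular simple groups.

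\section{Preliminaries}\label{sec:prelim}

Let $k$ be an algebraic closure of $F$. Groups act on the left, ${}^gh=ghg^{-1}$, and subscripts denote stabilizers. By a $p$-subgroup we mean a finite one. Modules over finite-dimensional algebras are finite-dimensional, and $g_V$ is the operator by which $g$ acts on $V$.

We identify irreducible Brauer characters with isomorphism classes of simple modules, and characters of defect zero with those of projective simple modules. An element of $\hH$ then acts by applying its image in $\Gal(F/\Fp)$ to the matrix entries of a representation over $F$. Both $\hH$ and $\Aut(k)$ map onto $\Gal(F/\Fp)$, so equivariance under $\hH$ is the same as equivariance under $\Aut(k)$.

We shall construct equivariant bijections fibre by fibre.

\begin{lem}\label{lem:sets}
Let $f:X\to T$ and $f':X'\to T$ be maps of $\Gamma$-sets.
\begin{enumerate}
\item If $f^{-1}(t)\cong f'^{-1}(t)$ as $\Gamma_t$-sets for all $t\in T$, then $X\cong X'$ as $\Gamma$-sets.
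\item Let $G\zg\Gamma$. The stabilizer in $\Gamma$ of the $G$-orbit of $t$ is $G\Gamma_t$, and the fibre of $X/G\to T/G$ over this orbit is $f^{-1}(t)/G_t$ as a $\Gamma_t$-set.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose a bijection over one point of each orbit in $T$ and translate it by $\Gamma$. Part (2) is immediate.
\end{proof}

A \textbf{$k$-group} is a group $\Gamma$ containing $k^\times$ as a normal subgroup, such that each $\gamma\in\Gamma$ acts on $k^\times$ by conjugation as a field automorphism $\sigma_\gamma$. Isomorphisms of $k$-groups are required to be the identity on $k^\times$. A \textbf{twisted group} is a $k$-group $G$ in which $k^\times$ is central and of finite index. A twisted subgroup of $\Gamma$ is a subgroup that contains $k^\times$ and is a twisted group.

For a twisted group $G$, let $k_*G$ be the quotient of $kG$ in which the subgroup $k^\times$ is identified with the scalars. A $G$-module means a $k_*G$-module. We write $\IBr(G)$ and $\dz(G)$ for the sets of isomorphism classes of simple and of projective simple $G$-modules. The set $\W(G)$ consists of the pairs $(Q,U)$ with $Q$ a $p$-subgroup of $G$ and $U\in\dz(\N_G(Q)/Q)$. We also view $U$ as an $\N_G(Q)$-module.

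Since $k^\times$ is a torsion group without elements of order $p$, we have $G=k^\times G_0$ for a finite subgroup $G_0$. Then $k_*G=kG_0e$, where $e$ is the idempotent belonging to the inclusion of the central $p'$-subgroup $G_0\cap k^\times$ in $k^\times$. Hence Clifford theory and block theory apply to twisted groups. Also, each $p$-subgroup of $G/k^\times$ lifts to exactly one $p$-subgroup of $G$.

Let $G$ be a twisted subgroup of $\Gamma$ and $\gamma\in\Gamma$. A \textbf{$\gamma$-map} from a $G$-module $X$ to a ${}^\gamma G$-module $X'$ is an additive bijection $u$ with $u(gx)={}^\gamma g\,u(x)$ for all $g\in G$ and $x\in X$. Such a map is $\sigma_\gamma$-semilinear, and its existence defines the relation $X'\cong{}^\gamma X$. If $G\zg\Gamma$, then $\Gamma$ acts in this way on $\IBr(G)$ and on $\W(G)$, and $G$ acts trivially on $\IBr(G)$.

Finally we recall the Brauer quotient; see \cite[\S\S27--28]{The}. For a finite $p$-group $P$ and a $kP$-module $Y$, put
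\[
Y(P)=Y^P\Big/\sum_{Q<P}\Tr_Q^P(Y^Q),
\]
and let $\Br_P:Y^P\to Y(P)$ be the quotient map. Direct summands of permutation $kP$-modules are permutation modules. If $Y$ has a $P$-stable basis, then the fixed basis elements give a basis of $Y(P)$. It follows that the Brauer quotient of permutation modules commutes with $\otimes_k$ and $\End_k$. It also follows that for $Z\zg P$ the module $Y(Z)$ is a permutation $k[P/Z]$-module with $Y(Z)(P/Z)=Y(P)$, and that $\Br_P=\Br_{P/Z}\circ\Br_Z$ on $Y^P$.

Suppose that $V$ is a $kP$-module such that $E=\End_k(V)$ has a $P$-stable basis and $E(P)\ne0$. Then $E(P)$ is a full matrix algebra over $k$ \cite{Dade78}. Indeed, the isomorphism $E\otimes E^{\rm op}\cong\End_k(E)$ given by multiplication induces $E(P)\otimes E(P)^{\rm op}\cong\End_k(E(P))$, so $E(P)$ is simple.

\section{Clifford extensions}\label{sec:clifford}

In this section $N\leqslant G$ are normal twisted subgroups of a $k$-group $\Gamma$, and $V\in\IBr(N)$. For $H\leqslant\Gamma$, let $H\langle V\rangle$ be the group of pairs $(h,t)$, where $h\in H$ and $t:V\to V$ is an $h$-map. The \textbf{Clifford extension} of $V$ is
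\[
\Gamma[V]=\Gamma\langle V\rangle\big/\{(n,n_V)\mid n\in N\}.
\]
We embed $k^\times$ in it by $\lambda\mapsto(\lambda,\id)$. By Schur's lemma, $\Gamma[V]$ is a $k$-group with $\Gamma[V]/k^\times=\Gamma_V/N$. The subgroup $G[V]$ is a normal twisted subgroup, with $G[V]/k^\times=G_V/N$. In particular $\Gamma_V/N$ acts on $\IBr(G[V])$ and on $\W(G[V])$. We write $\IBr(G\,|\,V)$ and $\dz(G\,|\,V)$ for the sets of members of $\IBr(G)$ and $\dz(G)$ that lie over $V$.

\begin{lem}\label{lem:clifford}
We have $\IBr(G\,|\,V)\cong\IBr(G[V])$ as $\Gamma_V$-sets. If $V$ is projective, then also $\dz(G\,|\,V)\cong\dz(G[V])$ as $\Gamma_V$-sets.
\end{lem}

\begin{proof}
Consider the $G$-modules $X$ whose restriction to $N$ is a direct sum of $G$-conjugates of $V$. Let $G[V]$ act on $\Hom_N(V,X)$ by $(g,t)f=g_Xft^{-1}$. By Clifford's theorem, this is an equivalence from the category of such $X$ to that of $G[V]$-modules. Its inverse is $Y\mapsto\Ind_{G_V}^G(V\otimes Y)$, where $g(v\otimes y)=tv\otimes(g,t)y$. If $(\gamma,t)\in\Gamma\langle V\rangle$ and $u:X\to X'$ is a $\gamma$-map, then $f\mapsto uft^{-1}$ is a $(\gamma,t)$-map. This gives the equivariance. If $V$ is projective, the first category is the module category of a sum of blocks of $k_*G$, so its projective objects are projective $G$-modules.
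\end{proof}

Now let $k^\times\leqslant H\leqslant\Gamma$, put $C=N\cap H$, and let $U\in\IBr(C)$ satisfy $\Gamma_V=NH_U$. Then $H_V=H_U$. We write
\[
\Gamma[V]\approx H[U]
\]
if there is an isomorphism of $k$-groups between the two sides that induces the natural isomorphism $\Gamma_V/N\cong H_U/C$. Such an isomorphism carries $G[V]$ onto $(G\cap H)[U]$.

\begin{lem}\label{lem:compare}
Each of the following conditions implies $\Gamma[V]\approx H[U]$.
\begin{enumerate}
\item There is a homomorphism between $H\langle V\rangle$ and $H\langle U\rangle$, in either direction, that preserves first coordinates, matches $(c,c_V)$ with $(c,c_U)$ for $c\in C$, and matches $(\lambda,\id)$ with $(\lambda,\id)$ for $\lambda\in k^\times$.
\item The group $H_U$ acts additively on the $(N,C)$-bimodule $B=\Hom_k(U,V)$ in such a way that ${}^h(nbc)={}^hn\,{}^hb\,{}^hc$ and ${}^cb=cbc^{-1}$ for all $h\in H_U$, $n\in N$, $b\in B$ and $c\in C$.
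\end{enumerate}
\end{lem}

\begin{proof}
We have $\Gamma[V]=H\langle V\rangle/\{(c,c_V)\mid c\in C\}$. So the map in (1) induces a morphism between two extensions of $H_U/C$ by $k^\times$, which must be an isomorphism.

Assume (2), and let $(h,u)\in H\langle U\rangle$. For any $h$-map $t_0:V\to V$, the map $b\mapsto t_0^{-1}({}^hb)u$ is an automorphism of the simple bimodule $B$, hence a scalar. So there is a unique $h$-map $t$ with ${}^hb=tbu^{-1}$ for all $b\in B$. The assignment $(h,u)\mapsto(h,t)$ satisfies (1).
\end{proof}

\section{The Dade--Glauberman--Nagao correspondence}\label{sec:DGN}

We begin with the splitting theorem. For an operator $d$ on a module $Y$ with $d^p=0$, put
\[
\T(Y,d)=\ker d/\im d^{p-1}.
\]
Over a field, the dimension of $\T(Y,d)$ is the number of Jordan blocks of $d$ of size less than $p$. We call these blocks \emph{small}.

Let $P$ be an elementary abelian $p$-group. Let $\Lambda=k[t_g\mid g\in P]$ be a polynomial ring with field of fractions $K$, and put
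\[
\theta=\sum_{g\in P}t_g(g-1)\in\Lambda P.
\]
Then $\theta^p=0$. For a $kP$-module $Y$ we write $Y_K=K\otimes_kY$.

\begin{lem}\label{lem:generic}
Let $V$ be a $kP$-module such that $E=\End_k(V)$ has a $P$-stable basis and $E(P)\neq0$. Then $E^P$ acts on $\T(V_K,\theta)$ through $E(P)$, and $\T(V_K,\theta)$ is a simple $K\otimes_kE(P)$-module.
\end{lem}

\begin{proof}
Let $E(P)$ be a matrix algebra of degree $m$.

\emph{Step 1. If $Y$ is induced from a proper subgroup $Q$ of $P$, then $\T(Y_K,\theta)=0$.}

Choose $g\in P\setminus Q$. Then $Y$ is free over $\langle g\rangle$, so $(g-1)^{p-1}$ has rank $(\dim Y)/p$ on $Y$. This operator is a specialization of $\theta^{p-1}$. Hence $\theta^{p-1}$ has rank at least $(\dim Y)/p$ on $Y_K$, and $\theta$ has no small blocks.

An endomorphism in $\Tr_Q^P(E^Q)$ factors through $\Ind_Q^PV$, so the first assertion of the lemma follows. Moreover, $E$ is a direct sum of $m^2$ trivial modules and of modules induced from proper subgroups. Therefore $\theta$ has exactly $m^2$ small blocks on $E_K$, where it acts as
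\[
D_1:s\mapsto\sum_gt_g(gsg^{-1}-s).
\]

\emph{Step 2. The operator $D_2:s\mapsto\theta s-s\theta=\sum_gt_g(gs-sg)$ on $E_K$ also has exactly $m^2$ small blocks.}

For a monomial $\tau=\prod t_g^{n_g}$, put $x_\tau=\prod g^{n_g}\in P$. Define a $k$-linear bijection $\Phi$ of $\Lambda\otimes E$ by $\Phi(\tau\otimes s)=\tau\otimes sx_\tau$. As $P$ is abelian, both $\Phi D_1$ and $D_2\Phi$ send $\tau\otimes s$ to
\[
\sum_gt_g\tau\otimes(gs-sg)x_\tau.
\]
As $P$ has exponent dividing $p$, the map $\Phi$ is linear over $k[t_g^p\mid g\in P]$. Let $K_0$ be the field of fractions of this ring. Then $K=K_0\Lambda$ is finite over $K_0$, and $\Phi$ extends to a $K_0$-linear bijection of $E_K$ that conjugates $D_1$ to $D_2$. So $\T(E_K,D_1)$ and $\T(E_K,D_2)$ have the same dimension over $K_0$, and hence over $K$.

\emph{Step 3. The number $r$ of small blocks of $\theta$ on $V_K$ equals $m$.}

Decompose $V_K$ into Jordan blocks. Then $E_K$ is the direct sum of the $D_2$-stable spaces $\Hom_K(J,J')$, where $J,J'$ run through these blocks. If $J$ and $J'$ are small, this space has dimension prime to $p$, so it contains a small block of $D_2$. Thus $r^2\leqslant m^2$. If neither is small, the space is isomorphic to $K[x,y]/(x^p,y^p)$ with $D_2$ acting as $x-y$, and it has no small block. Since $m\ne0$, this shows that $r\neq0$. Finally, $r$ is the dimension of a module over the matrix algebra $K\otimes E(P)$, so $m$ divides $r$. Hence $r=m$, and this module is simple.
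\end{proof}

\begin{thm}\label{thm:Dade}
Let a group $\Delta$ act by semilinear maps on a finite-dimensional $k$-space $V$, and let $P$ be a normal $p$-subgroup of $\Delta$ that acts linearly. Suppose that $E=\End_k(V)$ has a $P$-stable basis and that $E(P)\neq0$. Then $\Delta$ acts additively on the simple $E(P)$-module $W$ in such a way that the following hold.
\begin{enumerate}
\item $\gamma(\Br_P(s)w)=\Br_P(\gamma_Vs\gamma_V^{-1})\gamma w$ for all $\gamma\in\Delta$, $s\in E^P$ and $w\in W$.
\item If $\gamma\in\C_\Delta(P)$ acts linearly on $V$, then it acts on $W$ as $\Br_P(\gamma_V)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $P$ is elementary abelian. Grade $\Lambda\otimes V$ by polynomial degree, and consider the finitely generated graded $\Lambda$-modules
\[
M=\T(\Lambda\otimes V,\theta),\qquad M^*=\Hom_\Lambda(M,\Lambda),\qquad M^{**}=\Hom_\Lambda(M^*,\Lambda).
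\]
The algebra $E^P$ acts on them (on $M^*$ from the right) by $\Lambda$-linear maps of degree zero. The modules $M^*$ and $M^{**}$ are torsion-free, and $K\otimes_\Lambda M=\T(V_K,\theta)$. By Lemma~\ref{lem:generic}, $E^P$ acts on $M^*$ and $M^{**}$ through $E(P)$, and for a primitive idempotent $e\in E(P)$ the module $M^*e$ has rank one.

Thus $M^*e$ is isomorphic to a non-zero ideal $I$ of $\Lambda$. Since $\Lambda$ is factorial,
\[
eM^{**}\cong\Hom_\Lambda(I,\Lambda)=\gcd(I)^{-1}\Lambda
\]
is free of rank one. By the graded Nakayama lemma it has a homogeneous generator, so its lowest non-zero component has dimension one. Each component of $M^{**}$ is a direct sum of copies of $W$, and their number is the dimension of the same component of $eM^{**}$. We may therefore take $W$ to be the lowest non-zero component of $M^{**}$.

Let $\gamma\in\Delta$ act on $\Lambda$ by its field automorphism on coefficients and by $t_g\mapsto t_{\gamma g\gamma^{-1}}$. The diagonal action of $\Delta$ on $\Lambda\otimes V$ preserves degrees and commutes with $\theta$. So $\Delta$ acts on $M$, on $M^*$, on $M^{**}$ and finally on $W$. Property (1) holds because $\gamma(1\otimes s)\gamma^{-1}=1\otimes\gamma_Vs\gamma_V^{-1}$ on $\Lambda\otimes V$. An element $\gamma$ as in (2) acts trivially on $\Lambda$, hence as $1\otimes\gamma_V$ on $\Lambda\otimes V$. This gives (2).

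In general we argue by induction on $|P|$. Let $P\ne1$ and $Z=\Omega_1(\Z(P))$, so that $1\neq Z\zg\Delta$ and $E(Z)\ne0$. The first case gives an action of $\Delta$ on the simple $E(Z)$-module $V_1$. By (1), each element acts semilinearly, with the same field automorphism as on $V$, and the induced action on $\End_k(V_1)=E(Z)$ is the natural one. By (2), an element $z\in Z$ acts as $\Br_Z(z_V)$. This is a central element of $E(Z)$ whose $p$-th power is $1$, so it equals $1$. Now apply induction to $\Delta/Z$, $P/Z$ and $V_1$. Since $E(Z)(P/Z)=E(P)$ and $\Br_P=\Br_{P/Z}\circ\Br_Z$, the resulting action on $W$ satisfies (1) and (2).
\end{proof}

For the rest of this section, $N\leqslant G$ are normal twisted subgroups of a $k$-group $\Gamma$. The block idempotent of a projective simple module $V$ is denoted by $e_V$. For a $p$-subgroup $R$ of $G$ with $R\cap N=1$ we have $\N_N(R)=\C_N(R)$ and $(k_*N)(R)=k_*\C_N(R)$, and we put
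\[
\dz_R(N)=\{V\in\dz(N)\mid V\text{ is $R$-stable and }\Br_R(e_V)\neq0\}.
\]
The next lemma is the classical DGN correspondence \cite[Chapter~V, Theorem~12.1]{NagTsu}. We include its short proof.

\begin{lem}\label{lem:DGN}\leavevmode
\begin{enumerate}
\item The equation $\Br_R(e_V)=e_{V^\star}$ defines a bijection $V\mapsto V^\star$ from $\dz_R(N)$ to $\dz(\C_N(R))$.
\item Let $V\in\dz(N)$ and let $M/N$ be a $p$-subgroup of $G_V/N$. The complements $R$ of $N$ in $M$ with $V\in\dz_R(N)$ form exactly one $N$-conjugacy class.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M/N$ be a $p$-subgroup of $G/N$. We use the following standard facts \cite[Chapter~9]{Nav98}. The block idempotents of $M$ are the $M$-orbit sums of those of $N$. If $D$ is a defect group of such a sum, then for some block $b$ in the orbit, $ND=M_b$ and $N\cap D$ is a defect group of $b$.

Hence the blocks of $M$ whose defect groups are complements of $N$ are exactly the $e_V$ with $V\in\dz(N)$ stable under $M$. A complement $R$ is a defect group of such a block $e_V$ if and only if $\Br_R(e_V)\ne0$. Defect groups are conjugate under $M=NR$, so (2) follows.

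For (1), take $M=NR$. We have seen that the blocks of $M$ with defect group $R$ are the $e_V$ with $V\in\dz_R(N)$. The blocks of $\N_M(R)=R\times\C_N(R)$ with defect group $R$ are the $e_W$ with $W\in\dz(\C_N(R))$. By Brauer's first main theorem, $\Br_R$ is a bijection between these two sets.
\end{proof}

\begin{prop}\label{prop:DGN}
Let $V\in\dz_R(N)$ and $H=\N_\Gamma(R)$. Then $H_V=H_{V^\star}$ and $(NH)[V]\approx H[V^\star]$.
\end{prop}

\begin{proof}
Put $W=V^\star$ and $C=\C_N(R)=N\cap H$. The bijection in Lemma~\ref{lem:DGN}(1) commutes with $H$, so $H_V=H_W$. The algebra $E=k_*Ne_V=\End_k(V)$ is a summand of the permutation $kR$-module $k_*N$. So it has an $R$-stable basis, and $E(R)=k_*Ce_W=\End_k(W)$.

The group $\Delta=H\langle V\rangle$ acts semilinearly on $V$, and $(h,t)$ induces conjugation by $h$ on $E$. The preimage of $R$ in $\Delta$ is a central extension of $R$ by $k^\times$. It therefore has a unique subgroup $P$ that maps isomorphically onto $R$, and $P\zg\Delta$.

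Apply Theorem~\ref{thm:Dade}. By its part (1), each $(h,t)\in\Delta$ acts on $W$ as an $h$-map $t'$. For $c\in C$ and $\lambda\in k^\times$, the elements $(c,c_V)$ and $(\lambda,\id)$ normalize $P$ and centralize its image $R$, so they centralize $P$. By part (2), they act on $W$ as $\Br_R(ce_V)=c_W$ and as $\id$, respectively. Thus $(h,t)\mapsto(h,t')$ satisfies Lemma~\ref{lem:compare}(1).
\end{proof}

\section{Weights and normal subgroups}\label{sec:weights}

The following analogue of Lemma~\ref{lem:clifford} for weights is an equivariant form of the counting argument in \cite{NT}. It does not depend on the inductive condition.

\begin{thm}\label{thm:weights}
Let $N\leqslant G$ be normal twisted subgroups of a $k$-group $\Gamma$. There is a map of $\Gamma$-sets $\W(G)/G\to\W(N)/G$ whose fibre over the orbit of $x=(Q,U)$ is isomorphic, as a $\Gamma_x$-set, to $\W(G')/G'$, where $G'=\N_G(Q)[U]$.
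\end{thm}

\begin{proof}
Let $\cT$ be the set of triples $(R,W,X)$ such that $(R,X)\in\W(G)$ and $X$ lies over $W\in\IBr(\N_N(R))$. By Clifford's theorem, $\cT/G=\W(G)/G$.

Given such a triple, put $Q=R\cap N$, so that $\N_G(R)\leqslant\N_G(Q)$. The group $\N_N(R)/Q$ embeds as a normal subgroup in $\N_G(R)/R$, and hence $W\in\dz(\N_N(R)/Q)$. It is also the centralizer of $R/Q$ in $\N_N(Q)/Q$. By Lemma~\ref{lem:DGN}(1), applied in $\N_G(Q)/Q$, there is a unique $U\in\dz_{R/Q}(\N_N(Q)/Q)$ with $U^\star=W$. This defines a map of $\Gamma$-sets
\[
\cT\to\W(N),\qquad(R,W,X)\mapsto(Q,U).
\]
Let $\cT^x$ be its fibre over $x=(Q,U)$. By Lemma~\ref{lem:sets}(2), we must identify $\cT^x/G_x$ with $\W(G')/G'$. Neither set changes if we replace $\Gamma$, $G$ and $N$ by $\N_\Gamma(Q)/Q$, $\N_G(Q)/Q$ and $\N_N(Q)/Q$. So we may assume that $Q=1$, and then $\Gamma_x=\Gamma_U$ and $G'=G[U]$. It now suffices to prove that
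\begin{equation}\label{eq:weights}
\cT^x/N\cong\W(G')\quad\text{as $\Gamma_U$-sets}.
\end{equation}

Both sides map to the set of $p$-subgroups of $G_U/N=G'/k^\times$, by taking the image of the first component. We compare the fibres over a $p$-subgroup $M/N$. By Lemma~\ref{lem:DGN}(2), there is a complement $R$ of $N$ in $M$ with $U\in\dz_R(N)$, and it is unique up to $N$-conjugacy. Put $H=\N_\Gamma(R)$ and $W=U^\star$. The Frattini argument shows that the stabilizer of $M/N$ in $\Gamma_U$ is $NH_U$. As an $H_U$-set, the fibre of $\cT^x/N$ over $M/N$ is
\[
\dz(\N_G(R)/R\,|\,W)\cong\dz\big((\N_G(R)/R)[W]\big),
\]
by Lemma~\ref{lem:clifford}.

Since $R$ centralizes $\C_N(R)$, the pairs $(r,\id)$ with $r\in R$ give a normal $p$-subgroup $R^\circ$ of $H[W]$, and $(H/R)[W]=H[W]/R^\circ$. Let $R'$ be the $p$-subgroup of $G'$ that lifts $M/N$. Its normalizer in $\Gamma[U]$ is $(NH)[U]$. The isomorphism of Proposition~\ref{prop:DGN} carries $H[W]$ onto this normalizer, $\N_G(R)[W]$ onto $\N_{G'}(R')$, and $R^\circ$ onto $R'$. So the fibre above is isomorphic, as an $H_U$-set, to $\dz(\N_{G'}(R')/R')$. This is the fibre of $\W(G')$ over $M/N$. As $N$ acts trivially on both sides, \eqref{eq:weights} follows from Lemma~\ref{lem:sets}(1).
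\end{proof}

\section{The inductive NAW condition}\label{sec:ind}

Let $L$ be a non-abelian simple group of order divisible by $p$. Let $S$ be its universal $p'$-covering group, that is, the quotient of its universal covering group by the Sylow $p$-subgroup of the centre. We identify $\Aut(S)$ with $\Aut(L)$ \cite[Appendix~B]{Nav18} and put $A=S\rtimes\Aut(S)$.

Recall that a projective representation $\Pj$ is \emph{associated} with a Brauer character $\eta$ of a normal subgroup if its restriction to that subgroup affords $\eta$, and $\Pj(gn)=\Pj(g)\Pj(n)$ and $\Pj(ng)=\Pj(n)\Pj(g)$ for all $n$ in that subgroup. The following is \cite[Definition~7.1]{FFZ}, with the relation $\geqslant_c$ of \cite[Definition~5.1]{FFZ} written out for left actions. We omit the conditions on stabilizers contained in that relation, since they follow from the equivariance of $\Omega$.

\begin{defi}\label{def:ind}
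The group $L$ satisfies the \textbf{inductive NAW condition} if there is an $\hH\times\Aut(S)$-equivariant bijection $\Omega:\IBr(S)\to\W(S)/S$ with the following property. For $\eta\in\IBr(S)$ and $(Q,\delta)\in\Omega(\eta)$, view $\delta$ as a Brauer character of $\N_S(Q)$. Then there are projective representations $\Pj$ of $A_\eta$ and $\Pj'$ of $\N_A(Q)_\delta$ over $F$, associated with $\eta$ and $\delta$, such that:
\begin{enumerate}
\item their factor sets agree on $\N_A(Q)_\delta$;
\item for $c\in\C_A(S)$, the scalar matrices $\Pj(c)$ and $\Pj'(c)$ have the same scalar;
\item for each $(\sigma,g)\in\hH\times\N_A(Q)$ fixing $\delta$, there are invertible matrices $T,T'$ over $F$ and a function $\mu:A_\eta/S\to F^\times$ with $\mu(1)=1$ such that
\[
\sigma(\Pj(g^{-1}hg))=\mu(h)T^{-1}\Pj(h)T,\qquad
\sigma(\Pj'(g^{-1}hg))=\mu(h)T'^{-1}\Pj'(h)T'
\]
for all $h\in A_\eta$ and all $h\in\N_A(Q)_\delta$, respectively.
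\end{enumerate}
\end{defi}

Assume from now on in this section that $L$ satisfies the condition. Put $\sA=\Aut(k)\times\Aut(S)$. This group acts on $kS$ by ring automorphisms. We write $\iota(y)\in\sA$ for conjugation by $y\in S$.

\begin{lem}\label{lem:bimodule}
Let $V\in\IBr(S)$ and $x=(Q,U)\in\Omega(V)$. Then $\sA_x$ acts additively on the bimodule $B=\Hom_k(U,V)$ in such a way that
\begin{equation}\label{eq:bimodule}
{}^a(ubv)={}^au\,{}^ab\,{}^av\qquad\text{and}\qquad{}^{\iota(y)}b=yby^{-1}
\end{equation}
for all $a\in\sA_x$, $u\in kS$, $b\in B$, $v\in k\N_S(Q)$ and $y\in\N_S(Q)$.
\end{lem}

\begin{proof}
Let $\eta,\delta$ be the Brauer characters of $V,U$, and take $\Pj,\Pj'$ as in Definition~\ref{def:ind}. They make the space $B_0$ of $\eta(1)\times\delta(1)$ matrices over $F$ into an absolutely simple $(FS,F\N_S(Q))$-bimodule, with $B=k\otimes_FB_0$. Let $I$ be the stabilizer of $x$ in $\Gal(F/\Fp)\times\Aut(S)$, and let $I_0=I\cap\Aut(S)$. It is enough to make $I$ act on $B_0$ subject to \eqref{eq:bimodule}, since we can then extend scalars.

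Let $\cE$ be the group of pairs $(a,\beta)$, where $a\in I$ and $\beta$ is an additive bijection of $B_0$ with $\beta(ubv)={}^au\,\beta(b)\,{}^av$. The kernel of $\cE\to I$ is $F^\times$. For $\phi\in I_0\leqslant\N_A(Q)_\delta$, put
\[
s_\phi(b)=\Pj(\phi)\,b\,\Pj'(\phi)^{-1}.
\]
By condition (1), the pairs $(\phi,s_\phi)$ form a subgroup $\cE_0\cong I_0$ of $\cE$. For $y\in\N_S(Q)$, we have $\iota(y)=yc$ in $A$ with $c\in\C_A(S)$. So $s_{\iota(y)}(b)=yby^{-1}$ by condition (2).

For $a=(\sigma,g)\in I$, take $T,T'$ from condition (3) and put $\beta(b)=T\sigma(b)T'^{-1}$. Since $\mu$ is trivial on $S$, we have $(a,\beta)\in\cE$. Since the same function $\mu$ occurs for $\Pj$ and $\Pj'$, we have $\beta s_\phi\beta^{-1}=s_{g\phi g^{-1}}$ for $\phi\in I_0$. Thus $\cE\to I$ is onto. As $F^\times$ centralizes $\cE_0$, we also get $\cE_0\zg\cE$.

Now $\cE/\cE_0$ is an extension of $I/I_0\leqslant\Gal(F/\Fp)$ by $F^\times$, with the natural action. Let $\sigma$ generate $I/I_0$, of order $n$ say, and lift it to $e\in\cE/\cE_0$. Then $e^n$ lies in the fixed field $F^\sigma$. The norm from $F$ to $F^\sigma$ is surjective because $F$ is finite, so $(\lambda e)^n=1$ for some $\lambda\in F^\times$. The preimage of $\langle\lambda e\rangle$ in $\cE$ contains $\cE_0$ and maps isomorphically onto $I$. It gives the required action.
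\end{proof}

\begin{prop}\label{prop:layer}
Let $N$ be a normal twisted subgroup of a $k$-group $\Gamma$, with $N/k^\times\cong L^m$. Then there is a $\Gamma$-equivariant bijection $\Omega_N:\IBr(N)\to\W(N)/N$ such that $\Gamma[V]\approx\N_\Gamma(Q)[U]$ whenever $(Q,U)\in\Omega_N(V)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:bimodule} to one weight $x$ in each $\sA$-orbit, and induce the resulting module from $\sA_x$ to $\sA$. The sum of these induced modules is a space $\mathbf B=\bigoplus_{x\in\W(S)}B_x$ on which $\sA$ acts semilinearly, with ${}^aB_x=B_{ax}$. By transport of structure, each $B_x$ is a bimodule isomorphic to $\Hom_k(U,V)$, where $x=(Q,U)\in\Omega(V)$. The identities \eqref{eq:bimodule} hold for $b\in B_x$ and all $a\in\sA$.

The weights of $S^m$ are the products of $m$ weights of $S$. Indeed, let $Q$ be the subgroup in a weight of $S^m$, and let $\widehat Q$ be the product of its $m$ projections. Then $\N_{\widehat Q}(Q)/Q$ is a normal $p$-subgroup of $\N_{S^m}(Q)/Q$. The latter group has a projective simple module, so $\N_{\widehat Q}(Q)=Q$ and hence $\widehat Q=Q$. The normalizer of $Q$ is then a direct product, and its modules factor accordingly. Thus $\Omega^m$ is a bijection $\IBr(S^m)\to\W(S^m)/S^m$, and it is equivariant under
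\[
\sA_m=\Aut(k)\times(\Aut(S)\wr\mathfrak S_m).
\]
This group acts on
\[
\mathbf B^{\otimes m}=\bigoplus_{(x_1,\dots,x_m)\in\W(S^m)}B_{x_1}\otimes_k\dots\otimes_kB_{x_m}.
\]
Here $(\sigma,\phi_1,\dots,\phi_m)$ acts as the tensor product of the $\sigma$-semilinear maps $(\sigma,\phi_i)$, and $\mathfrak S_m$ permutes the factors. Checking on pure tensors, we see that Lemma~\ref{lem:bimodule} holds for $S^m$, $\Omega^m$ and $\sA_m$. Taking $y\in\Z(S^m)$ in \eqref{eq:bimodule} shows that $\Omega^m$ preserves central characters.

Fix an identification $N/k^\times=L^m$. Conjugation on $k^\times$ and on $L^m$ gives a homomorphism $\Gamma\to\sA_m$. Since $k^\times$ has no elements of order $p$, the universal property of covering groups gives a unique homomorphism $\pi:S^m\to N$ that lifts $S^m\to L^m$. By uniqueness, $\pi$ commutes with $\Gamma$. We have $N=k^\times\pi(S^m)$, and $\pi$ restricts to a character $\lambda:\Z(S^m)\to k^\times$. The $p$-subgroups of $S^m$ and of $N$, together with their normalizers, correspond to those of $L^m$. So $\pi$ identifies the simple modules and the weights of $N$ with those of $S^m$ that have central character $\lambda$, and it does so $\Gamma$-equivariantly. Hence $\Omega^m$ restricts to a $\Gamma$-equivariant bijection $\Omega_N$.

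Let $x=(Q,U)\in\Omega_N(V)$. Equivariance gives $\Gamma_V=N\Gamma_x$. The group $\Gamma_x=\N_\Gamma(Q)_U$ acts on $\Hom_k(U,V)$ through $\sA_m$. An element $\nu\pi(y)$ of $\N_N(Q)$, with $\nu\in k^\times$ and $y\in S^m$, has image $\iota(y)$ in $\sA_m$. So \eqref{eq:bimodule} is exactly the hypothesis of Lemma~\ref{lem:compare}(2).
\end{proof}

\section{The reduction}\label{sec:red}

We prove Theorem~\ref{thm:A} in the following more general form.

\begin{thm}\label{thm:red}
Let $G$ be a normal twisted subgroup of a $k$-group $\Gamma$. Suppose that all non-abelian simple groups of order divisible by $p$ that are involved in $G/k^\times$ satisfy the inductive NAW condition. Then $\IBr(G)\cong\W(G)/G$ as $\Gamma$-sets.
\end{thm}

\begin{proof}
We use induction on $|G:k^\times|$. If $G=k^\times$, both sets have one element. Otherwise let $N/k^\times$ be a minimal normal subgroup of $\Gamma/k^\times$ inside $G/k^\times$. It is a direct product of isomorphic simple groups.

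The conclusion of Proposition~\ref{prop:layer} holds for $N$. If the simple factors are non-abelian of order divisible by $p$, this follows from the hypothesis. Otherwise $N/k^\times$ is a $p$-group or a $p'$-group, so $N$ has a normal Sylow $p$-subgroup $Q$. In that case the weights of $N$ are the pairs $(Q,V)$ with $V\in\IBr(N)$, and we take $\Omega_N(V)=(Q,V)$.

Identify $\IBr(N)/G$ with $\W(N)/G$ through $\Omega_N$, and call this $\Gamma$-set $T$. Clifford's theorem and Theorem~\ref{thm:weights} give maps of $\Gamma$-sets
\[
\IBr(G)\longrightarrow T\longleftarrow\W(G)/G.
\]
Let $t\in T$ be represented by $V\in\IBr(N)$ and by $x=(Q,U)\in\Omega_N(V)$, and put $G'=\N_G(Q)[U]$. We have isomorphisms of $\Gamma_x$-sets
\[
\IBr(G\,|\,V)\;\cong\;\IBr(G[V])\;\cong\;\W(G[V])/G[V]\;\cong\;\W(G')/G'.
\]
The first is Lemma~\ref{lem:clifford}. The second is the induction hypothesis for $G[V]\zg\Gamma[V]$, which applies because $G[V]/k^\times=G_V/N$ is involved in $G/k^\times$ and has smaller order. The third comes from $\Gamma[V]\approx\N_\Gamma(Q)[U]$.

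The two ends of this chain are the fibres over $t$, the right-hand one by Theorem~\ref{thm:weights}. Since $\Gamma_t=G\Gamma_x$ and $G$ acts trivially on both fibres, they are isomorphic as $\Gamma_t$-sets. Lemma~\ref{lem:sets}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The twisted group $k^\times\times G$ has the same simple modules and weights as $G$. Apply Theorem~\ref{thm:red} to it, with $\Gamma=(k^\times\times G)\rtimes(\Aut(k)\times\Aut(G))$. We obtain a bijection $\IBr(G)\to\W(G)/G$ that commutes with $\Aut(k)\times\Aut(G)$, and therefore with $\hH\times\Aut(G)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alp} J.~L. Alperin, Weights for finite groups, \emph{Proc. Sympos. Pure Math.} 47, Part~1 (1987), 369--379.

\bibitem{BP} D.~Benson and J.~Pevtsova, A realization theorem for modules of constant Jordan type and vector bundles, \emph{Trans. Amer. Math. Soc.} 364 (2012), 6459--6478.

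\bibitem{Cab} M.~Cabanes, Two remarks on the reduction of Alperin's weight conjecture, arXiv:1212.1917.

\bibitem{CFP} J.~F. Carlson, E.~M. Friedlander and J.~Pevtsova, Modules of constant Jordan type, \emph{J. Reine Angew. Math.} 614 (2008), 191--234.

\bibitem{Dade78} E.~C. Dade, Endo-permutation modules over $p$-groups, I and II, \emph{Ann. of Math.} 107 (1978), 459--494, and 108 (1978), 317--346.

\bibitem{Dade80} E.~C. Dade, A correspondence of characters, \emph{Proc. Sympos. Pure Math.} 37 (1980), 401--403.

\bibitem{FFZ} Z.~Feng, Q.~Fu and Y.~Zhou, A reduction theorem for the Navarro Alperin weight conjecture, arXiv:2312.02594.

\bibitem{FFZ2} Z.~Feng, Q.~Fu and Y.~Zhou, A reduction theorem for the blockwise Navarro Alperin weight conjecture via $\hH$-triples, arXiv:2512.15243.

\bibitem{FPS} E.~M. Friedlander, J.~Pevtsova and A.~Suslin, Generic and maximal Jordan types, \emph{Invent. Math.} 168 (2007), 485--522.

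\bibitem{Fu} Q.~Fu, An equivariant bijection of irreducible Brauer characters above the Dade--Glauberman--Nagao correspondence, arXiv:2311.06471.

\bibitem{Lad} F.~Ladisch, Character correspondences induced by magic representations, arXiv:1004.4538.

\bibitem{Lin} M.~Linckelmann, \emph{The Block Theory of Finite Group Algebras}, Vol.~II, Cambridge University Press, 2018.

\bibitem{MM} A.~Marcus and V.-A. Minu\c{t}\u{a}, Character triples and equivalences over a group graded $G$-algebra, \emph{J. Algebra} 565 (2021), 98--127.

\bibitem{MRR} J.~M. Mart\'inez, N.~Rizo and D.~Rossi, The Alperin weight conjecture and the Glauberman correspondence via character triples, arXiv:2311.05536.

\bibitem{NagTsu} H.~Nagao and Y.~Tsushima, \emph{Representations of Finite Groups}, Academic Press, 1989.

\bibitem{Nav98} G.~Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

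\bibitem{Nav04} G.~Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math.} 160 (2004), 1129--1140.

\bibitem{Nav18} G.~Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge University Press, 2018.

\bibitem{NSV} G.~Navarro, B.~Sp\"ath and C.~Vallejo, A reduction theorem for the Galois--McKay conjecture, \emph{Trans. Amer. Math. Soc.} 373 (2020), 6157--6183.

\bibitem{NT} G.~Navarro and P.~H. Tiep, A reduction theorem for the Alperin weight conjecture, \emph{Invent. Math.} 184 (2011), 529--565.

\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Puig86} L.~Puig, Local extensions in endo-permutation modules split: a proof of Dade's theorem, in: \emph{S\'eminaire sur les groupes finis}, Tome~III, Publ. Math. Univ. Paris VII, 1986, 199--205.

\bibitem{Puig10a} L.~Puig, On the reduction of Alperin's conjecture to the quasi-simple groups, arXiv:1004.1703.

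\bibitem{Puig10b} L.~Puig, Weight parameterization of simple modules for $p$-solvable groups, arXiv:1005.3748.

\bibitem{The} J.~Th\'evenaz, \emph{$G$-Algebras and Modular Representation Theory}, Oxford University Press, 1995.

\bibitem{Tur08} A.~Turull, Above the Glauberman correspondence, \emph{Adv. Math.} 217 (2008), 2170--2205.

\bibitem{Tur14} A.~Turull, The strengthened Alperin weight conjecture for $p$-solvable groups, \emph{J. Algebra} 398 (2014), 469--480.

\end{thebibliography}

\end{document}
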